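\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\F}{\mathcal F_\Lambda}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\newcommand{\JW}{{}^J W}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Conv}{Conv}

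\title[The full Kostant-Toda hierarchy and positive Springer fibers]
{Complete solutions of the full Kostant-Toda hierarchy and positive Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the real solutions of the full Kostant-Toda (f-KT) lattice which never blow up, for every split real semisimple Lie algebra and with no assumption on the spectrum. The spectrum of such a solution is real, and the complete solutions with a given spectrum are parameterized by one of Lusztig's totally non-negative (tnn) Springer fibers. For a regular spectrum this fiber is the whole tnn flag variety. Completeness of the first flow implies completeness of the entire hierarchy. We determine which pairs of fixed points are joined by a complete solution, and we identify the closure of each orbit of the hierarchy with a projection of a Bruhat interval polytope. For the other solutions with real spectrum, we find the time and the Bruhat type of the first blow-up. This extends the theorems of Kodama and Williams, which treat tnn initial data for $\mathfrak{sl}_n(\R)$ with distinct real eigenvalues, and gives their converse.
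\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite Toda lattice describes particles on a line with exponential forces between neighbors. In Lax form it is an isospectral flow on tridiagonal matrices, which exists for all time and sorts the eigenvalues along the diagonal as $t\to\pm\infty$; see \cite{KS18} for a survey. The \emph{full Kostant-Toda lattice}, or \emph{f-KT lattice}, of Ercolani, Flaschka and Singer \cite{EFS} is the equation
\begin{equation}\label{eq:Lax}
\frac{dL}{dt}=[(L)_{\ge0},L],\qquad L\in\epsilon+\mathfrak b^-.
\end{equation}
For $\mathfrak{sl}_n(\R)$, the matrix $\epsilon$ has $1$'s on the superdiagonal, $\mathfrak b^-$ consists of the lower triangular matrices, and $(L)_{\geq 0}$ is the upper triangular part of $L$. The same equation makes sense in any split real semisimple Lie algebra $\g$. It is the first of a family of commuting flows, the \emph{f-KT hierarchy}.

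Solutions of \eqref{eq:Lax} may blow up, and we call a solution \emph{complete} if it exists for all $t\in\R$. For example, a $2\times2$ Lax matrix with real eigenvalues $\lambda_1\le\lambda_2$ has the form
\begin{equation}\label{eq:logistic}
L=\begin{pmatrix}\lambda_1+a&1\\ a(\lambda_2-\lambda_1-a)&\lambda_2-a\end{pmatrix},
\qquad\text{and}\qquad \frac{da}{dt}=a(\lambda_2-\lambda_1-a).
\end{equation}
The solution exists for all $t\ge0$ exactly when $a(0)\ge0$, and it is complete exactly when $0\le a(0)\le\lambda_2-\lambda_1$.

Kodama and Williams \cite{KW15} considered $\g=\mathfrak{sl}_n(\R)$ and distinct real eigenvalues. They attached a complete solution of the hierarchy to each point of the totally non-negative (tnn) flag variety. If the point lies in the cell $\RR_{v,w}^{>0}$, they showed that the eigenvalues are sorted by $v$ as $t\to-\infty$ and by $w$ as $t\to\infty$, and that the moment map image of the orbit has as its closure the \emph{Bruhat interval polytope} $\mathsf P_{v,w}$. In this paper we allow any $\g$ and any initial matrix, and we show that total non-negativity is necessary as well as sufficient.

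We begin with the life span of an arbitrary solution (Theorem \ref{thm:life}). If the spectrum of $L$ is not real, there are infinitely many blow-ups in both directions of time. If it is real, then in a unique way
\[
L=u^{-1}(\epsilon+\Lambda)u,
\]
where $u$ is lower unipotent and $\Lambda$ is antidominant. (For matrices, $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le\dots\le\lambda_n$.) The solution then exists for all $t\ge0$ if and only if $u$ is totally non-negative. Otherwise, total positivity determines the time of the first blow-up and the Bruhat cell in which it occurs. This answers, for the first blow-up of the lattice, a question raised in \cite[Section 5.2]{KW15}.

The central result is Theorem \ref{thm:main}. Let $J$ index the simple roots which vanish on $\Lambda$, so that for matrices $J=\{j\mid\lambda_j=\lambda_{j+1}\}$. We prove that the initial values of the complete solutions with spectrum $\Lambda$ are parameterized by
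\[
\Sp_J=\bigsqcup_{\substack{v\le w\\ s_jv\not\le w\text{ for all }j\in J}}\RR_{v,w}^{>0}.
\]
This set is a tnn Springer fiber in the sense of Lusztig \cite{Lus21}. The solution attached to a point of $\RR_{v,w}^{>0}$ runs from $\epsilon+v^{-1}\Lambda$ to $\epsilon+w^{-1}\Lambda$, and it extends to a solution of the whole hierarchy without singularities. In particular, for $\mathfrak{sl}_n(\R)$ with distinct eigenvalues, every solution of the single equation \eqref{eq:Lax} which is not among those of \cite{KW15} blows up. When eigenvalues coincide, the Bruhat relation $v\le w$ no longer guarantees a complete solution between two fixed points; Corollary \ref{cor:hetero} gives the exact condition.

Lastly, Theorem \ref{thm:polytope} shows that the moment map is a homeomorphism from the closure of each complete orbit of the hierarchy onto a linear projection of $\mathsf P_{v,w}$. For $J=\emptyset$ the projection is the identity. We do not determine how many times a non-complete solution with real spectrum can blow up; see Remark \ref{rem:count}.

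The link between completeness of real Toda flows and totally positive matrices goes back to Gekhtman and Shapiro \cite{GeS97}. We have not been able to compare our statements with the text of that paper, so for $\mathfrak{sl}_n(\R)$ we claim no priority for the bare criterion of completeness. Ercolani and Ramalheira-Tsu \cite{ER22} study the f-KT dynamics in Lusztig's coordinates, and Xie \cite{Xie22} describes the Laurent series solutions for all simple Lie algebras. For $\mathfrak{sl}_n(\R)$ with distinct real eigenvalues, one can deduce total non-negativity from the regularity of \emph{all} the flows, by comparing dominant exponentials and applying the Pl\"ucker criterion of \cite{BK23}. Our argument uses only the first flow and no Pl\"ucker coordinates. It rests on the classical principle, due to Loewner \cite{Loe55} and Lusztig \cite{Lus94}, that paths in the directions of the simple root vectors are totally positive. The closest use of this circle of ideas that we know is Karp's theorem \cite{Kar21} that a flag of polynomials is tnn if and only if its Wronskians have no positive zero, which corresponds to $\g=\mathfrak{sl}_n(\R)$ and $\Lambda=0$ in Theorem \ref{thm:life}(2). The cell decomposition of $\Sp_J$ is Lusztig's \cite{Lus21}, and the weight polytopes of tnn flags in all types were found by Tsukerman and Williams \cite{TW15}.

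Section \ref{sec:flag} collects what we need on total positivity and Springer fibers. Section \ref{sec:fKT} sets up the f-KT hierarchy, embeds it in the flag variety, and records the sorting property for every real spectrum. We study life spans in Section \ref{sec:life}, complete solutions in Section \ref{sec:complete}, and the moment map in Section \ref{sec:moment}.

\section{The flag variety and the tnn Springer fibers}\label{sec:flag}

Here we fix notation and recall the theory of total positivity. The only ingredient which goes beyond the cited sources is the characterization (4) in Proposition \ref{prop:Springer}.

\subsection{The flag variety}
Let $\g$ be a split real semisimple Lie algebra with split Cartan subalgebra $\h$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$, for $i\in I=\{1,\dots,r\}$. Let $G$ be the group of real points of the corresponding simply connected split group. It has the maximal torus $H$, the Borel subgroups $B^\pm$ and their unipotent radicals $U^\pm$, with Lie algebras $\h,\mathfrak b^\pm,\mathfrak u^\pm$. We write $gXg^{-1}$ for the adjoint action, and set
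\[
H_{>0}=\exp\h,\quad x_i(a)=\exp(ae_i),\quad y_i(a)=\exp(af_i),\quad \dot s_i=x_i(-1)y_i(1)x_i(-1).
\]
The Weyl group $W$ has length function $\ell$, Bruhat order $\le$ and longest element $w_0$, and $\dot w$ is the product of the $\dot s_i$ along a reduced word for $w$. We will use the standard implication
\begin{equation}\label{eq:lift}
z\le z'\quad\Longrightarrow\quad\max(z,s_iz)\le\max(z',s_iz')
\end{equation}
and its analogue for right multiplication.

The flag variety $\B=G/B^+$ is compact. It contains the points $o^+=B^+$ and $o^-=\dot w_0B^+$, the big cell $\OO=U^-o^+$, and the Richardson strata
\[
\RR_{v,w}=B^-\dot vo^+\cap B^+\dot wo^+\qquad(v\le w).
\]
Let $V$ be the tensor product of the fundamental representations, and let $\xi^+$ be the tensor product of their highest weight vectors. Its weight $\rho$ is the sum of the fundamental weights. The map $go^+\mapsto[g\xi^+]$ embeds $\B$ in $\mathbb P(V)$.

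Two automorphisms of $G$ will be useful. The first, $\sigma$, fixes $H$ pointwise and sends $x_i(a),y_i(a)$ to $x_i(-a),y_i(-a)$. It acts on $\B$ by $go^+\mapsto\sigma(g)o^+$, preserving $o^+$, $o^-$ and $\OO$. The second, $\psi$, inverts $H$ and exchanges $x_i(a)$ with $y_i(a)$. It acts on $\B$ by $go^+\mapsto\psi(g)o^-$, and maps $\RR_{v,w}$ onto $\RR_{ww_0,vw_0}$.

For $J\subset I$, let $P_J^\pm\supset B^\pm$ be the standard parabolic subgroups, $G_J$ their common Levi factor, and $U^\pm(J)$ their unipotent radicals. Put
\[
U_J^+=U^+\cap G_J,\qquad \epsilon_J=\sum_{j\in J}e_j,\qquad\epsilon=\epsilon_I,\qquad \JW=\{z\in W\mid s_jz>z\text{ for all }j\in J\}.
\]

\subsection{The tnn part of the flag variety}
Let $U^-_{\ge0}$ and $U^+_{\ge0}$ be the monoids generated by the $y_i(a)$, respectively the $x_i(a)$, with $a\ge0$. For a reduced word $(i_1,\dots,i_m)$ of $w$, let $U^-_{w,>0}$ be the set of products $y_{i_1}(a_1)\cdots y_{i_m}(a_m)$ with all $a_k>0$. Put $U^-_{>0}=U^-_{w_0,>0}$ and $U^+_{>0}=\psi(U^-_{>0})$. All these sets are normalized by $H_{>0}$.

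\begin{theorem}\cite[Sections 2, 4, 5.9 and 8.7]{Lus94}\label{thm:Lusztig}
\begin{enumerate}
\item $U^-_{w,>0}$ equals $U^-_{\ge0}\cap B^+\dot wB^+$ and is a cell of dimension $\ell(w)$.
\item $U^\pm_{>0}$ is open in $U^\pm$ with closure $U^\pm_{\ge0}$, and it is stable under left and right multiplication by $U^\pm_{\ge0}$.
\item If all $c_i>0$, then $\exp(\sum_ic_ie_i)\in U^+_{>0}$.
\item $U^+_{>0}\,o^-=U^-_{>0}\,o^+$.
\end{enumerate}
\end{theorem}

Since $\sigma(U^\pm_{>0})=(U^\pm_{>0})^{-1}$, part (4) gives
\begin{equation}\label{eq:negative}
(U^+_{>0})^{-1}o^-=(U^-_{>0})^{-1}o^+.
\end{equation}
Let $\chi:U^-\to\R$ be the homomorphism with $\chi(y_i(a))=a$ for all $i$. Each element of $U^-_{\ge0}$ is a product along a fixed reduced word for $w_0$ with non-negative parameters. Hence
\begin{equation}\label{eq:chi}
\text{the sets }\{u\in U^-_{\ge0}\mid\chi(u)\le c\}\text{ are compact, and shrink to }\{1\}\text{ as }c\to0.
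\end{equation}

\begin{definition}\cite{Lus94}
The \emph{tnn flag variety} $\B_{\ge0}$ is the closure of $U^-_{>0}o^+$ in $\B$. For $v\le w$ we set $\RR^{>0}_{v,w}=\RR_{v,w}\cap\B_{\ge0}$.
\end{definition}

By Theorem \ref{thm:Lusztig}, $\B_{\ge0}$ is stable under $U^\pm_{\ge0}$, $H_{>0}$ and $\psi$, and $\B_{\ge0}\cap\OO=U^-_{\ge0}o^+$. Rietsch \cite{Rie99} proved that each $\RR^{>0}_{v,w}$ is a cell. We use the following parameterization of Marsh and Rietsch.

\begin{theorem}\cite[Lemma 3.5, Proposition 5.2 and Theorem 11.3]{MR04}\label{thm:MR}
Let $v\le w$ and let $(i_1,\dots,i_m)$ be a reduced word for $w$. There is a unique sequence $1=v_{(0)},v_{(1)},\dots,v_{(m)}=v$ with
\[
v_{(k)}\in\{v_{(k-1)},\,v_{(k-1)}s_{i_k}\}\quad\text{and}\quad v_{(k-1)}<v_{(k-1)}s_{i_k}\quad\text{for all }k.
\]
Put $g_k=y_{i_k}(a_k)$ if $v_{(k)}=v_{(k-1)}$, and $g_k=\dot s_{i_k}$ otherwise. Then $g_1\cdots g_m\in U^-\dot v$, and $(a_k)\mapsto g_1\cdots g_mo^+$ is a homeomorphism from $\R_{>0}^{\ell(w)-\ell(v)}$ onto $\RR^{>0}_{v,w}$.
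\end{theorem}

The next lemma is essentially \cite[1.9--1.11]{Lus21}. That paper reduces to simply laced groups, so we include a proof which applies directly in all types.

\begin{lemma}\label{lem:action}
Let $p\in\RR^{>0}_{v,w}$ and $i\in I$.
\begin{enumerate}
\item If $a>0$, then $x_i(a)p\in\RR^{>0}_{\min(v,s_iv),w}$.
\item If $v<s_iv\le w$, then $p=x_i(b)p'$ for some $b>0$ and $p'\in\RR^{>0}_{s_iv,w}$.
\item If $s_iv\not\le w$, then $x_i(a)p=p$ for all $a\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\psi$, parts (1) and (2) become the following statements: $y_i(a)p\in\RR^{>0}_{v,\max(w,s_iw)}$ for $a>0$; and $p\in y_i(\R_{>0})\RR^{>0}_{v,s_iw}$ if $v\le s_iw<w$. Whenever $v\le w'<s_iw'$, we may put the letter $i$ in front of a reduced word for $w'$, and Theorem \ref{thm:MR} gives $\RR^{>0}_{v,s_iw'}=y_i(\R_{>0})\RR^{>0}_{v,w'}$. This proves the second statement, and the first when $s_iw>w$. If $s_iw<w$, choose a reduced word for $w$ with $i_1=i$. Then $y_i(a)g_1\in B^+\dot s_iB^+$, so $y_i(a)p\in B^+\dot wo^+$. Since $y_i(a)$ preserves $B^-\dot vo^+$ and $\B_{\ge0}$, the first statement follows.

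For (3), observe from \eqref{eq:lift} that $s_iv\not\le w$ implies
\begin{equation}\label{eq:interval}
s_iz>z\qquad\text{for all }z\text{ with }v\le z\le w.
\end{equation}
We use induction on $\ell(w)$, the case $w=1$ being clear. Write $p=g'g_mo^+$ with $g'=g_1\cdots g_{m-1}$, and put $j=i_m$, $v'=v_{(m-1)}$, $w'=ws_j$. If $s_iv'\le w'$, then both $s_iv'$ and $s_iv's_j$ are $\le w$, and one of them is $s_iv$. So $s_iv'\not\le w'$, and by induction $x_i(\R)$ fixes $g'o^+\in\RR^{>0}_{v',w'}$. It therefore acts on the projective line
\[
\Gamma=g'P^+_{\{j\}}o^+=\{g'y_j(a)o^+\mid a\in\R\}\cup\{g'\dot s_jo^+\},
\]
which contains $p$. Put $z=v's_j$, so that $v'<z$ and $v\le z\le w$. As $g'\in U^-\dot v'$, the point $g'\dot s_jo^+$ lies in $B^-\dot zo^+$, and the rest of $\Gamma$ lies in $B^-\dot v'o^+$. Thus $g'\dot s_jo^+$ is the only point of $\Gamma$ in the Schubert variety $\overline{B^-\dot zo^+}$. This variety is stable under $x_i(\R)$, because $s_iz>z$ by \eqref{eq:interval}. So the unipotent group $x_i(\R)$ has two fixed points on $\Gamma$, and hence acts trivially on it.
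\end{proof}

Applying part (1) along a reduced word for $w_0$ reduces every $v$ to $1$. Therefore
\begin{equation}\label{eq:bigcell}
H_{>0}U^+_{>0}\,\B_{\ge0}\subset\B_{\ge0}\cap\OO.
\end{equation}

\subsection{The tnn Springer fibers}

\begin{definition}\cite{Lus21}
For $J\subset I$, the \emph{tnn Springer fiber} is the compact set
\[
\Sp_J=\{p\in\B_{\ge0}\mid\exp(\epsilon_J)p=p\}.
\]
We also set $Z_J=\{(v,w)\mid v\le w,\text{ and }s_jv\not\le w\text{ for all }j\in J\}$.
\end{definition}

By \eqref{eq:interval}, if $(v,w)\in Z_J$ then the whole interval $[v,w]$ lies in $\JW$.

\begin{lemma}\label{lem:absorb}
Let $j\in J$ and $a\in\R$. Then $x_j(a)\exp(t\epsilon_J)\in U^+_{\ge0}$ for all large $t$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Lusztig}(2,3) for the derived group of $G_J$, the set $U^+_{\geq 0}$ contains a neighborhood of $\exp(\epsilon_J)$ in $U_J^+$. So it contains $x_j(a/t)\exp(\epsilon_J)$ for large $t$. Now conjugate by the element of $H_{>0}$ which multiplies every $e_i$ by $t$.
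\end{proof}

The equivalence of the first three conditions below is contained in \cite[Theorem 1.14 and Corollary 1.16]{Lus21}. The fourth is the one which the dynamics will supply.

\begin{proposition}\label{prop:Springer}
For $p\in\B_{\ge0}$, the following are equivalent.
\begin{enumerate}
\item $p\in\Sp_J$.
\item $p\in\RR^{>0}_{v,w}$ for some $(v,w)\in Z_J$.
\item $p$ is fixed by $U_J^+$.
\item $x_j(a)p\in\B_{\ge0}$ for all $j\in J$ and all $a\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:action}(3) shows that (2) implies (3), and (3) implies (1). If (1) holds, then $x_j(a)p=x_j(a)\exp(k\epsilon_J)p$ for every integer $k$, so (4) follows from Lemma \ref{lem:absorb}.

Assume (4), and let $p\in\RR^{>0}_{v,w}$ and $j\in J$. Every point of the orbit $x_j(\R)p$ lies in $x_j(1)\B_{\ge0}$. By Lemma \ref{lem:action}(1), each such point lies in a cell $\RR^{>0}_{v',w'}$ with $s_jv'>v'$. In particular $s_jv>v$. If $s_jv\le w$, then Lemma \ref{lem:action}(2) gives a point of the orbit with $v'=s_jv$, a contradiction. So $(v,w)\in Z_J$.
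\end{proof}

\section{The full Kostant-Toda lattice}\label{sec:fKT}

This section contains standard material, in a form that allows repeated eigenvalues; compare \cite{Kos79,EFS,Shi02,KW15,Xie22}.

\subsection{The hierarchy and the LU-factorization}
Let $\HH=\epsilon+\mathfrak b^-$, and write $X=(X)_{<0}+(X)_{\ge0}$ according to $\g=\mathfrak u^-\oplus\mathfrak b^+$. Choose homogeneous generators $I_1,\dots,I_r$ of the invariant polynomials on $\g$, such that the gradient of $I_1$ with respect to the Killing form is $\nabla I_1(X)=X$. The f-KT hierarchy on $\HH$ is
\[
\frac{\partial L}{\partial t_k}=[(\nabla I_k(L))_{\ge0},L],\qquad k=1,\dots,r,
\]
and the equation with $k=1$ is \eqref{eq:Lax}. For $\bt\in\R^r$ put $\Theta_X(\bt)=\sum_kt_k\nabla I_k(X)$. We need two theorems of Kostant (\cite[Theorem 9]{Kos63} and \cite[Theorem 1.2]{Kos78}).
\begin{enumerate}
\item[(K1)] For $L\in\HH$, the $\nabla I_k(L)$ form a basis of the centralizer of $L$.
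\item[(K2)] Two elements of $\HH$ with the same invariants are conjugate by a unique element of $U^-$.
\end{enumerate}

\begin{proposition}\label{prop:LU}
Let $L^0\in\HH$. The hierarchy has a solution on $\R^r$ with initial value $L^0$ if and only if $\exp(\Theta_{L^0}(\bt))o^+\in\OO$ for all $\bt$. The lattice has a solution on an interval $D\ni0$ with initial value $L^0$ if and only if $\exp(tL^0)o^+\in\OO$ for all $t\in D$. In either case, if the exponential is factored as $ub$ with $u\in U^-$ and $b\in B^+$, then
\[
L=u^{-1}L^0u\qquad\text{and}\qquad \frac{\partial b}{\partial t_k}\,b^{-1}=(\nabla I_k(L))_{\ge0}.
\]
\end{proposition}

\begin{proof}
Given the factorization, define $L=u^{-1}L^0u=bL^0b^{-1}$, which lies in $\HH$. Differentiating $ub$ gives $u^{-1}\partial_ku+(\partial_kb)b^{-1}=\nabla I_k(L)$. This yields the formula for $b$, and the Lax equations follow.

Conversely, take a solution along a line $\bt=s\bc$, and put $M(s)=\Theta_{L(s\bc)}(\bc)$. The linear equations $\dot u=u\,(M)_{<0}$ and $\dot b=(M)_{\ge0}\,b$, with $u(0)=b(0)=1$, can be solved as long as $L$ exists. Then $uLu^{-1}$ has derivative $u[M,L]u^{-1}=0$, so it equals $L^0$. Hence $ub$ has derivative $uMb=\Theta_{L^0}(\bc)\,ub$, and $ub=\exp(\Theta_{L^0}(s\bc))$.
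\end{proof}

\begin{definition}
A real number $T$ is a \emph{blow-up time} of $L^0$ if $\exp(TL^0)o^+\notin\OO$. The blow-up has \emph{type} $z$ if $\exp(TL^0)o^+\in B^-\dot zo^+$.
\end{definition}

The blow-up times are the zeros of the $\tau$-functions, which are the highest matrix coefficients of $\exp(tL^0)$ in the fundamental representations. So they form a discrete set, and the formula $L(t)=u(t)^{-1}L^0u(t)$ continues the solution past them. Replacing $L^0$ by $L(t_0)$ translates the blow-up times by $-t_0$. There is also a time reversal: the element $L^*=-\sigma(L)$ lies in $\HH$, and since $\exp(tL^*)=\sigma(\exp(-tL))$, its blow-up times are the negatives of those of $L$.

\subsection{The embedding into the flag variety}\label{sec:embed}
We say that $L\in\HH$ has \emph{real spectrum} if $\ad L$ has real eigenvalues. In that case there is a unique $\Lambda\in\h$ with the same invariants as $L$ and with $\alpha_i(\Lambda)\le0$ for all $i$. Fix such a $\Lambda$, let $\F\subset\HH$ be the set of elements with the invariants of $\Lambda$, and put
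\[
J=\{j\in I\mid\alpha_j(\Lambda)=0\},\qquad\epsilon_\Lambda=\epsilon+\Lambda,\qquad A=\Lambda+\epsilon_J.
\]
By (K2), the equation
\[
L=u_L^{-1}\,\epsilon_\Lambda\,u_L
\]
defines a homeomorphism $L\mapsto u_L$ from $\F$ onto $U^-$.

Grade the Lie algebra of $U^+(J)$ by the sum of the coefficients of the $\alpha_i$ with $i\notin J$. Since $\ad A$ is invertible on each graded piece, we can solve degree by degree for the unique $E\in U^+(J)$ with
\[
\epsilon_\Lambda=EAE^{-1}.
\]
Thus $A$ is the Jordan form of $\epsilon_\Lambda$. The eigenvalues of $\ad A$ are negative on the Lie algebra of $U^+(J)$ and positive on that of $U^-(J)$. So
\begin{equation}\label{eq:contract}
\exp(tA)\,g\exp(-tA)\longrightarrow1\quad\text{as }t\to\pm\infty,\qquad\text{for }g\in U^\pm(J).
\end{equation}
Define
\[
\iota:\F\longrightarrow\B,\qquad\iota(L)=E^{-1}u_Lo^+.
\]
This is a homeomorphism onto the open set $E^{-1}\OO$. By Proposition \ref{prop:LU},
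\begin{equation}\label{eq:linear}
\iota(L(\bt))=\exp(\Theta_A(\bt))\,\iota(L^0),
\end{equation}
and the solution is singular exactly when the right side leaves $E^{-1}\OO$. For the lattice, $\Theta_A(\bt)$ is replaced by $tA$.

\begin{remark}\label{rem:KW}
For $\mathfrak{sl}_n(\R)$ with distinct eigenvalues, Kodama and Williams attach to a tnn flag $gB^+$ the matrix $L^0=u_0^{-1}Cu_0$. Here $C$ is the companion matrix, and $u_0$ is the lower unipotent factor of the Vandermonde matrix times $g$. The Vandermonde matrix factors as $u'Ed$, with $u'\in U^-$ and $d$ positive diagonal, and $u'^{-1}Cu'=\epsilon_\Lambda$. It follows that $\iota(L^0)=dgB^+$. As $d$ preserves every cell $\RR^{>0}_{v,w}$, the two constructions give the same families of solutions.
\end{remark}

\subsection{The fixed points and the sorting property}
For $z\in\JW$, put $L_z=\epsilon+z^{-1}\Lambda\in\F$. For matrices, $L_z=\epsilon+\diag(\lambda_{z(1)},\dots,\lambda_{z(n)})$.

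\begin{lemma}\label{lem:fixed}
The flags fixed by $\exp(\R A)$ are the $\dot zo^+$ with $z\in\JW$, and $\iota(L_z)=\dot zo^+$. Hence the $L_z$ are exactly the fixed points of the lattice in $\F$.
\end{lemma}

\begin{proof}
A Borel subalgebra which contains $A$ contains its Jordan components $\Lambda$ and $\epsilon_J$. The flags fixed by $\exp(\R\Lambda)$ form the disjoint closed orbits $G_J\dot zo^+$ with $z\in\JW$, each a copy of the flag variety of $G_J$. The regular nilpotent element $\epsilon_J$ of the Levi subalgebra fixes exactly one point of each orbit, namely $\dot zo^+$.

Since $L_z\in\mathfrak b^+$, it is a fixed point, so $\iota(L_z)=\dot z'o^+$ for some $z'\in\JW$. Then $L_z$ is $B^+$-conjugate to $\dot z'^{-1}A\dot z'\in z'^{-1}\Lambda+\mathfrak u^+$. Therefore $z^{-1}\Lambda=z'^{-1}\Lambda$, which forces $z=z'$.
\end{proof}

\begin{proposition}\label{prop:sorting}
Let $L^0\in\F$, and define $v,w\in\JW$ by $\iota(L^0)\in P_J^-\dot vo^+\cap P_J^+\dot wo^+$. Then $L^0$ has finitely many blow-up times, and
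\[
L(t)\longrightarrow\begin{cases}\epsilon+v^{-1}\Lambda&\text{as }t\to-\infty,\\ \epsilon+w^{-1}\Lambda&\text{as }t\to\infty.\end{cases}
\]
\end{proposition}

\begin{proof}
Write $\iota(L^0)=gq$ with $g\in U^+(J)$ and $q\in G_J\dot wo^+$. For $\xi\in V$, the vector $\exp(tA)\xi$ is a finite sum of terms $t^ke^{ct}\xi_{k,c}$ with $c$ real. Taking the dominant term, we see that $\exp(tA)q$ has a limit as $t\to\infty$. The limit is a fixed flag in $G_J\dot wo^+$, so it is $\dot wo^+$. By \eqref{eq:contract}, $\exp(tA)gq$ has the same limit. This limit is $\iota(L_w)$, which lies in the open set $E^{-1}\OO$. So there is no blow-up for large $t$, and $L(t)\to L_w$. The case $t\to-\infty$ is the same, with $U^-(J)$ in place of $U^+(J)$.
\end{proof}

\section{The life span of a solution of the f-KT lattice}\label{sec:life}

In this section we decide how long the solution through an arbitrary point of $\HH$ exists. The idea is to follow the flag $o^-$ backwards in time.

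\begin{definition}
Let $L\in\HH$ and $T>0$. If $\exp(-TL)o^-\in\OO$, define $\eta_L(T)\in U^-$ by
\[
\exp(-TL)\,o^-=\eta_L(T)^{-1}o^+.
\]
Given $\Lambda$, we abbreviate $\eta_{\epsilon_\Lambda}(T)$ to $\eta(T)$.
\end{definition}

Lemma \ref{lem:eta} below shows that $\eta(T)$ is defined for all $T>0$. Since $U^-$ fixes $o^-$, we have
\begin{equation}\label{eq:equivariant}
\eta_{u^{-1}Lu}(T)=\eta_L(T)\,u\qquad\text{for }u\in U^-,
\end{equation}
where either side is defined if the other is.

\begin{theorem}\label{thm:life}
Let $L^0\in\HH$.
\begin{enumerate}
\item If the spectrum of $L^0$ is not real, then $L^0$ has infinitely many positive and infinitely many negative blow-up times.
\item If $L^0\in\F$, the solution exists on $[0,\infty)$ if and only if $u_{L^0}\in U^-_{\ge0}$.
\item If $L^0\in\F$ and $T>0$, the solution exists on $[0,T)$ if and only if $\eta(T)u_{L^0}\in U^-_{\ge0}$. In that case, define $z\in W$ by $\eta(T)u_{L^0}\in U^-_{w_0z,>0}$. If $z=1$, then $T$ is not a blow-up time, and otherwise it is a blow-up time of type $z$.
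\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first is the classical principle mentioned in the introduction.

\begin{lemma}\label{lem:path}
Let $T>0$, and let $b:[0,T]\to B^+$ be a $C^1$ path with $b(0)=1$ and $\dot bb^{-1}\in\epsilon+\h$. Then $b(T)\in H_{>0}U^+_{>0}$.
\end{lemma}

\begin{proof}
Write $b=hm$ with $h\in H_{>0}$ and $m\in U^+$. Then $\dot mm^{-1}=h^{-1}\epsilon h=\sum_ic_i(t)e_i$, where the $c_i$ are continuous and positive. For $s\le t$, the element $m(t)m(s)^{-1}$ is a limit of products of factors $x_i(a)$ with $a\ge0$, so it lies in $U^+_{\ge0}$.

Let $h_\kappa\in H_{>0}$ multiply every $e_i$ by $1/\kappa$. The path $s\mapsto h_\kappa m(\kappa s)h_\kappa^{-1}$ has logarithmic derivative $\sum_ic_i(\kappa s)e_i$. So $h_\kappa m(\kappa)h_\kappa^{-1}\to\exp(\sum_ic_i(0)e_i)$ as $\kappa\to0$. By Theorem \ref{thm:Lusztig}(2,3), $m(\kappa)\in U^+_{>0}$ for small $\kappa>0$. Then $m(T)=(m(T)m(\kappa)^{-1})\,m(\kappa)\in U^+_{>0}$.
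\end{proof}

\begin{lemma}\label{lem:eta}
Suppose that the solution with initial value $L\in\HH$ exists on $[0,T]$.
\begin{enumerate}
\item $\eta_L(T)$ is defined and lies in $U^-_{>0}$.
\item $\eta_L(t)\,\eta_L(T)^{-1}\in U^-_{>0}$ for $0<t<T$.
\item If the solution exists on $[0,\infty)$, then $\eta_L(t)$ has a limit $\eta_L(\infty)\in U^-_{\ge0}$ as $t\to\infty$, and the flag $\eta_L(\infty)^{-1}o^+$ is fixed by $\exp(\R L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\exp(tL)=u(t)b(t)$. By Proposition \ref{prop:LU} we have $\dot bb^{-1}\in\epsilon+\h$, so $b(T)\in H_{>0}U^+_{>0}$. Using \eqref{eq:negative},
\[
\exp(-TL)o^-=b(T)^{-1}u(T)^{-1}o^-=b(T)^{-1}o^-\in(U^+_{>0})^{-1}o^-=(U^-_{>0})^{-1}o^+.
\]

(2) Put $u=\eta_L(T)^{-1}$ and $L'=u^{-1}Lu\in\HH$. For $0\le s\le t$,
\[
\exp(sL')o^+=u^{-1}\exp(sL)\,uo^+=u^{-1}\exp(-(T-s)L)\,o^-,
\]
which lies in $\OO$ by (1). So the solution through $L'$ exists on $[0,t]$. By (1) and \eqref{eq:equivariant}, $\eta_L(t)u=\eta_{L'}(t)\in U^-_{>0}$.

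(3) By (1) and (2), $\chi(\eta_L(t))$ is positive and decreasing, so it converges. By \eqref{eq:chi}, $\eta_L(t)$ stays in a compact subset of $U^-_{\ge0}$ for $t\ge1$, and $\eta_L(t)\eta_L(t')^{-1}\to1$ as $t,t'\to\infty$ with $t<t'$. Hence $\eta_L(t)$ converges. The flag $\eta_L(\infty)^{-1}o^+$ is the limit of the orbit $\exp(-tL)o^-$, so it is fixed.
\end{proof}

The lemma applies to the fixed point $\epsilon_\Lambda$. To identify $\eta(\infty)$, we use the formula
\begin{equation}\label{eq:delta}
\exp(t\epsilon_\Lambda)=E\,\delta(t)\exp(t\epsilon_J)\exp(t\Lambda),\qquad\delta(t):=\exp(tA)E^{-1}\exp(-tA).
\end{equation}
By \eqref{eq:contract}, $\delta(t)\to1$ as $t\to\infty$. By Lemma \ref{lem:path}, $\exp(t\epsilon_\Lambda)\in H_{>0}U^+_{>0}$ for $t>0$.

\begin{lemma}\label{lem:ES}
We have $E\,\Sp_J\subset\B_{\ge0}\cap\OO$.
\end{lemma}

\begin{proof}
Let $p\in\Sp_J$. It is fixed by $\exp(\R\epsilon_J)$, so for $t>0$ formula \eqref{eq:delta} gives
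\[
E\delta(t)p=\exp(t\epsilon_\Lambda)\exp(-t\Lambda)p\in\B_{\ge0}.
\]
Letting $t\to\infty$, we get $Ep\in\B_{\ge0}$. Next, $\Sp_J$ is stable under $\exp(\R\Lambda)$, because $\Lambda$ commutes with $\epsilon_J$. Therefore $E\Sp_J=E\exp(A)\Sp_J=\exp(\epsilon_\Lambda)E\Sp_J$, which lies in $\OO$ by \eqref{eq:bigcell}.
\end{proof}

\begin{lemma}\label{lem:etalimit}
We have $\eta(T)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:eta}(3) and \ref{lem:fixed}, $\eta(\infty)^{-1}o^+=E\dot zo^+$ for some $z\in\JW$. The flag $\dot zo^+$ is the point $\RR^{>0}_{z,z}$ of $\Sp_J$, so Lemma \ref{lem:ES} gives $\eta(\infty)^{-1}\in U^-_{\ge0}$. Since also $\eta(\infty)\in U^-_{\ge0}$, we have $\chi(\eta(\infty))=0$, and $\eta(\infty)=1$ by \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
(1) Suppose there are only finitely many positive blow-up times. Then for large $t_0$, the solution through $L(t_0)$ exists on $[0,\infty)$. By Lemma \ref{lem:eta}(3), $\exp(\R L(t_0))$ fixes a point of $\B$. So $L(t_0)$, and hence $L^0$, is $G$-conjugate to an element of $\mathfrak b^+$ and has real spectrum. Negative times follow by time reversal.

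(3) Put $u=u_{L^0}$. By the definition of $\eta(t)$ we have $\exp(t\epsilon_\Lambda)\in B^-\dot w_0\,\eta(t)$, and so $\exp(tL^0)\in B^-\dot w_0\,\eta(t)u$. Thus for $t>0$ and $z\in W$,
\begin{equation}\label{eq:type}
\exp(tL^0)\in B^-\dot zB^+\quad\Longleftrightarrow\quad\eta(t)u\in B^+\dot w_0\dot zB^+.
\end{equation}
If the solution exists on $[0,T)$, then $\eta(t)u\in U^-_{>0}$ for $0<t<T$, by Lemma \ref{lem:eta}(1) and \eqref{eq:equivariant}. By continuity, $\eta(T)u\in U^-_{\ge0}$.

Conversely, suppose $\eta(T)u\in U^-_{\ge0}$. For $0<t<T$, Lemma \ref{lem:eta}(2) gives
\[
\eta(t)u=\bigl(\eta(t)\eta(T)^{-1}\bigr)\,\eta(T)u\in U^-_{>0}\subset B^+\dot w_0B^+,
\]
so $t$ is not a blow-up time by \eqref{eq:type}. The assertion about $z$ is \eqref{eq:type} at $t=T$.

(2) If $u\in U^-_{\ge0}$, then $\eta(T)u\in U^-_{>0}$ for all $T$, and (3) applies. Conversely, if the solution exists on $[0,\infty)$, then $u=\lim_{T\to\infty}\eta(T)u\in U^-_{\ge0}$ by (3) and Lemma \ref{lem:etalimit}.
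\end{proof}

\begin{corollary}\label{cor:strata}
For each $T>0$ and $z\ne1$, the points of $\F$ whose first positive blow-up occurs at time $T$ with type $z$ form a cell of dimension $\ell(w_0)-\ell(z)$. It is given by $u_L\in\eta(T)^{-1}U^-_{w_0z,>0}$. Every other point of $\F$ has $u_L\in U^-_{w,>0}$ for a unique $w\in W$, and its solution tends to $\epsilon+w^{-1}\Lambda$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:life} with Proposition \ref{prop:sorting}. In the last case, $\iota(L)=E^{-1}u_Lo^+$ lies in $B^+\dot wo^+$, and $w^{-1}\Lambda$ depends only on the coset of $w$ modulo the stabilizer of $\Lambda$.
\end{proof}

\begin{example}
For the matrix \eqref{eq:logistic} we have $u_L=y_1(a)$. Put $c=\lambda_2-\lambda_1$. Then $\eta(T)=y_1\bigl(c/(e^{cT}-1)\bigr)$ if $c>0$, and $\eta(T)=y_1(1/T)$ if $c=0$. So when $c>0$, a solution with $a(0)<0$ blows up at the time $T$ with $a(0)=-c/(e^{cT}-1)$, as one also finds by integrating \eqref{eq:logistic}.
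\end{example}

\section{The complete solutions of the f-KT hierarchy}\label{sec:complete}

We now classify the solutions which exist for all time. Write $u_\Lambda\in U^-$ for the element $u_L$ attached to the fixed point $L=\epsilon+w_0\Lambda$.

\begin{theorem}\label{thm:main}
Let $\g$ be any split real semisimple Lie algebra, and let $L^0\in\epsilon+\mathfrak b^-$. The following are equivalent.
\begin{enumerate}
\item The solution of the f-KT lattice through $L^0$ exists for all $t\in\R$.
\item The solution of the f-KT hierarchy through $L^0$ exists for all $\bt\in\R^r$.
\item $L^0$ has real spectrum $\Lambda$, and $\iota(L^0)$ lies in the tnn Springer fiber $\Sp_J$.
\item $L^0$ has real spectrum $\Lambda$, and both $u_{L^0}$ and $u_{L^0}^{-1}u_\Lambda$ lie in $U^-_{\ge0}$.
\end{enumerate}
For each $\Lambda$, the map $\iota$ is a homeomorphism from the set of such $L^0\in\F$ onto $\Sp_J=\bigsqcup_{(v,w)\in Z_J}\RR^{>0}_{v,w}$. If $\iota(L^0)\in\RR^{>0}_{v,w}$, then
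\[
L(t)\longrightarrow\begin{cases}\epsilon+v^{-1}\Lambda&\text{as }t\to-\infty,\\ \epsilon+w^{-1}\Lambda&\text{as }t\to\infty.\end{cases}
\]
\end{theorem}

To prove the theorem, we first describe how the hierarchy acts on $\Sp_J$. Let
\[
\z=\{h\in\h\mid\alpha_j(h)=0\text{ for all }j\in J\}
\]
be the center of the Levi subalgebra.

\begin{lemma}\label{lem:torus}
There is a surjective linear map $\theta:\R^r\to\z$ such that
\[
\exp(\Theta_A(\bt))\,p=\exp(\theta(\bt))\,p\in\Sp_J\qquad\text{for all }p\in\Sp_J\text{ and }\bt\in\R^r.
\]
\end{lemma}

\begin{proof}
The centralizer of $A$ is the centralizer of the regular nilpotent element $\epsilon_J$ in the Levi subalgebra. So it has the form $\z\oplus\mathfrak n$, with $\mathfrak n$ contained in the Lie algebra of $U_J^+$. Let $\theta(\bt)$ be the $\z$-component of $\Theta_A(\bt)$. Since $A$ is conjugate to $\epsilon_\Lambda$, (K1) shows that $\theta$ is onto. By Proposition \ref{prop:Springer}, $\exp\mathfrak n$ fixes $\Sp_J$ pointwise. Finally, $\exp\z$ preserves $\Sp_J$, because it lies in $H_{>0}$ and centralizes $\epsilon_J$.
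\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (3). By Lemmas \ref{lem:torus} and \ref{lem:ES}, the right side of \eqref{eq:linear} stays in $\Sp_J\subset E^{-1}\OO$. This proves (2), and (2) implies (1).

Assume (1). The spectrum is real by Theorem \ref{thm:life}(1). Put $p=\iota(L^0)$. Theorem \ref{thm:life}(2) applies to $L(-t)$ for every $t$, so
\[
\exp(-t\epsilon_\Lambda)Ep=u_{L(-t)}o^+\in\B_{\ge0}.
\]
Hence the flag $q_t=\exp(t\Lambda)\exp(-t\epsilon_\Lambda)Ep$ is tnn as well. By \eqref{eq:delta},
\[
\delta(t)^{-1}p=\exp(t\epsilon_J)\,q_t.
\]
Let $g=1$, or $g=x_j(a)$ with $j\in J$ and $a\in\R$. By Lemma \ref{lem:absorb}, for large $t$ we have
\[
g\,\delta(t)^{-1}p=g\exp(t\epsilon_J)\,q_t\in U^+_{\ge0}\,\B_{\ge0}\subset\B_{\ge0}.
\]
Letting $t\to\infty$ gives $gp\in\B_{\ge0}$. So $p$ is tnn and satisfies condition (4) of Proposition \ref{prop:Springer}. Therefore $p\in\Sp_J$, which is (3).

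Next we compare (1) and (4). Let $L^0\in\F$ and put $u'=u_{L^0}^{-1}u_\Lambda$. Then $L^0=u'(\epsilon+w_0\Lambda)u'^{-1}$, so the time reversal of $L^0$ is
\[
(L^0)^*=\sigma(u')\,(\epsilon-w_0\Lambda)\,\sigma(u')^{-1}.
\]
The element $-w_0\Lambda$ is antidominant. By Theorem \ref{thm:life}(2) applied to $(L^0)^*$, the solution through $L^0$ exists on $(-\infty,0]$ if and only if $\sigma(u')^{-1}\in U^-_{\ge0}$. The anti-automorphism $u\mapsto\sigma(u)^{-1}$ fixes each $y_i(a)$, so this condition says that $u'\in U^-_{\ge0}$. Together with Theorem \ref{thm:life}(1,2), this shows that (1) and (4) are equivalent.

Every point of $\Sp_J$ is in the image of $\iota$, by Lemma \ref{lem:ES}. If $(v,w)\in Z_J$, then $v,w\in\JW$ and $\RR^{>0}_{v,w}\subset P_J^-\dot vo^+\cap P_J^+\dot wo^+$. So the limits are given by Proposition \ref{prop:sorting}.
\end{proof}

\begin{corollary}\label{cor:hetero}
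Let $v,w\in\JW$. There is a complete solution which tends to $L_v$ as $t\to-\infty$ and to $L_w$ as $t\to\infty$ if and only if
\[
v\le w\qquad\text{and}\qquad s_jv\not\le w\quad\text{for all }j\in J.
\]
The initial values of these solutions form a cell of dimension $\ell(w)-\ell(v)$.
\end{corollary}

\begin{proof}
The $L_z$ with $z\in\JW$ are distinct, so this follows from Theorems \ref{thm:main} and \ref{thm:MR}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} transfers the known topology of $\Sp_J$ to the set of complete initial values in $\F$. This set is compact and contractible \cite[Theorem 4.2]{BH24}, and for $J=\emptyset$ it is a closed ball \cite{GKL19}. For $\Lambda=0$ it is the single point $\epsilon$. In type $A$ its cells of top dimension are described by the Richardson tableaux of Karp and Precup \cite{KP25}. For $\mathfrak{sl}_n(\R)$, condition (4) is a finite test: all minors of two lower unipotent matrices must be non-negative.
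\end{remark}

\begin{example}
Take $\g=\mathfrak{sl}_3(\R)$ and $\Lambda=\diag(-1,-1,2)$. Then $J=\{1\}$ and $\JW=\{1,s_2,s_2s_1\}$. Apart from the pairs $(z,z)$, the set $Z_J$ contains only $(1,s_2)$ and $(s_2,s_2s_1)$. So in the three-dimensional variety $\F$, the complete initial values are exactly
\[
\begin{pmatrix}-1&1&0\\0&a-1&1\\0&a(3-a)&2-a\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}a-1&1&0\\a(3-a)&2-a&1\\0&0&-1\end{pmatrix},\qquad 0\le a\le3.
\]
Although $1\le s_2s_1$, every solution from $\epsilon+\diag(-1,-1,2)$ to $\epsilon+\diag(2,-1,-1)$ passes through a blow-up.
\end{example}

\begin{remark}\label{rem:count}
By Proposition \ref{prop:sorting} and Theorem \ref{thm:life}(1), the number of blow-ups is finite exactly when the spectrum is real. Theorem \ref{thm:main} says when it is zero. We do not know its largest possible value. For $\mathfrak{sl}_n(\R)$ with real spectrum, the $k$-th $\tau$-function is a Wronskian of $k$ solutions of a disconjugate linear equation of order $n$. The Grassmann convexity conjecture of B.~and M.~Shapiro would bound its number of real zeros by $k(n-k)$; see \cite{SSS21}, where the case $k=2$ is proved.
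\end{remark}

\section{The moment polytope of a complete solution}\label{sec:moment}

We finish by describing the closure of an orbit of the hierarchy. Give each fundamental representation an inner product in which the weight spaces are orthogonal, and give $V$ the product inner product. If $p\in\B$ is represented by the vector $\xi=\sum_\nu\xi_\nu\in V$, with $\xi_\nu$ of weight $\nu$, the \emph{moment map} is
\[
\mu(p)=\frac{\sum_\nu\|\xi_\nu\|^2\,\nu}{\sum_\nu\|\xi_\nu\|^2}\in\h^*.
\]
For $\mathfrak{sl}_n(\R)$ with the standard inner products, this is the moment map used in \cite{KW15}. Let $\pr:\h^*\to\z^*$ be the restriction map, and put $\varphi=\pr\circ\mu\circ\iota:\F\to\z^*$.

\begin{definition}\cite{KW15,TW15}
For $v\le w$, the \emph{Bruhat interval polytope} is $\mathsf P_{v,w}=\Conv\{z\rho\mid v\le z\le w\}$.
\end{definition}

The points $z\rho$ lie on a sphere, so each of them is a vertex of $\mathsf P_{v,w}$.

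\begin{theorem}\label{thm:polytope}
Let $L^0\in\F$ be the initial value of a complete solution, with $\iota(L^0)\in\RR^{>0}_{v,w}$. Let $Y$ be the closure in $\F$ of the orbit $\{L(\bt)\mid\bt\in\R^r\}$.
\begin{enumerate}
\item $Y$ is compact, and $\varphi$ is a homeomorphism from $Y$ onto $\pr(\mathsf P_{v,w})$. It takes the orbit onto the relative interior. If $J=\emptyset$, the image is $\mathsf P_{v,w}$ itself.
\item Each vertex of $\pr(\mathsf P_{v,w})$ equals $\pr(z\rho)$ for a unique $z\in[v,w]$. The corresponding $L_z$ are exactly the fixed points of the lattice which lie in $Y$.
\item If the linear function $\theta(\bc)$ attains its maximum on $\pr(\mathsf P_{v,w})$ only at the vertex $\pr(z\rho)$, with $z\in[v,w]$, then $L(s\bc)\to\epsilon+z^{-1}\Lambda$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

The proof combines Theorem \ref{thm:main} with two known results.
\begin{enumerate}
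\item[(M1)] If $\xi$ represents a point of $\RR^{>0}_{v,w}$, then $\Conv\{\nu\mid\xi_\nu\ne0\}=\mathsf P_{v,w}$. This is \cite[Theorem 7.1]{TW15}, together with the theorem of \cite{GS87} that the vertices of this convex hull lie in $W\rho$.
\item[(M2)] If $\xi$ represents $p\in\B$, then $\pr\circ\mu$ is a homeomorphism from the closure of $\exp(\z)p$ onto $\Conv\{\pr(\nu)\mid\xi_\nu\ne0\}$. It takes $\exp(\z)p$ onto the relative interior, and the other $\exp(\z)$-orbits onto the relative interiors of the proper faces. See \cite[Theorem 2]{Ati82} and \cite[Section 4.2]{Ful93}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Let $p=\iota(L^0)$ be represented by $\xi$. By \eqref{eq:linear} and Lemma \ref{lem:torus}, $\iota$ maps the orbit of $L^0$ onto $\exp(\z)p$. The closure of $\exp(\z)p$ in $\B$ lies in the compact set $\Sp_J$, which is contained in the image of $\iota$. So $\iota$ is a homeomorphism from $Y$ onto that closure, and (1) follows from (M1) and (M2).

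Let $\beta$ be a vertex of $\pr(\mathsf P_{v,w})$. Since $\theta$ is onto, there is a $\bc$ such that $\theta(\bc)$ attains its maximum only at $\beta$. For any such $\bc$, the flag $\exp(s\theta(\bc))p$ converges as $s\to\infty$ to the flag $q\in\Sp_J$ represented by
\[
\xi'=\sum_{\pr(\nu)=\beta}\xi_\nu.
\]
The flag $q$ is fixed by $\exp\z$ and by $\exp(\R\epsilon_J)$, and hence by $\exp(\R A)$. By Lemma \ref{lem:fixed}, $q=\dot zo^+=\iota(L_z)$ for some $z\in\JW$. So $\xi'$ has the single weight $z\rho$. On the other hand, at least one $z'\in[v,w]$ satisfies $\pr(z'\rho)=\beta$, and $\xi_{z'\rho}\ne0$ for every such $z'$ by (M1). Therefore $z$ is the unique such element. This proves (3), and shows that each vertex comes from a fixed point $L_z\in Y$ as stated in (2).

Conversely, if a fixed point $L_z$ lies in $Y$, then $\dot zo^+$ is an $\exp(\z)$-orbit consisting of one point. By (M2) its image is a vertex.
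\end{proof}

When $J=\emptyset$, the hierarchy thus reaches every $L_z$ with $v\le z\le w$. This can fail when eigenvalues coincide.

\begin{example}
Take $\g=\mathfrak{sl}_4(\R)$ with $\lambda_1=\lambda_2<\lambda_3<\lambda_4$, so that $J=\{1\}$. In one-line notation, let $v=1324$ and $w=4132$. Since $s_1v=2314\not\le w$, the pair $(v,w)$ lies in $Z_J$ and gives a three-dimensional cell of complete initial values. The interval $[v,w]$ has eight elements. Write $z\rho$ as the vector with entry $4-k$ in position $z(k)$, and use the third and fourth entries as affine coordinates on $\z^*$. The projections are as follows.
\[
\begin{array}{c|cccccc|cc}
z&1324&3124&3142&4132&4123&1423&1342&1432\\ \hline
\pr(z\rho)&(2,0)&(3,0)&(3,1)&(1,3)&(0,3)&(0,2)&(2,1)&(1,2)
\end{array}
\]
The first six points are the vertices of a hexagon, and the last two lie in its interior. So each orbit of the hierarchy in this cell has a hexagon as its closure, and the closure contains neither $L_{1342}$ nor $L_{1432}$.
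\end{example}

\end{document}
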